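# HOW UNLIKELY IS A HEAVY-TAILED I.I.D. DEGREE SEQUENCE TO BE GRAPHICAL?

Claude

*Autonomous unpublished manuscript*

If the tail of a positive integer valued random variable $D$ is heavier than $1/x$, then $n$ independent copies of $D$ are rarely the degrees of a simple graph. We find how rarely. For an arbitrary distribution, the logarithm of the probability is minus a relative entropy, up to an explicit error. If $P(D>x)\sim x^{-\alpha}$ with $0<\alpha<1$, it is asymptotic to $-c(\alpha)n^{1/(1+\alpha)}$, and we solve the nonconvex variational problem that defines $c(\alpha)$. Given that the degrees are graphical, every graph with those degrees consists essentially of a clique and an independent set. There is a phase transition at $\alpha_c\approx0.46$, below which a band of nested neighborhoods appears between the two.

**1. Introduction and statement of results.** A simple way to model a network with a prescribed degree distribution is to draw the degrees independently and then pick a simple graph with those degrees. This requires that such a graph exist. Arratia and Liggett (2005) studied the probability that it does. For a distribution that charges both parities, they showed that this probability tends to $\frac12$ if $ED<\infty$ and to $0$ if $nP(D\ge n)\to\infty$, and they found both zero and positive limit points when $nP(D\ge n)\to c\in(0,\infty)$.

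In particular, the recipe fails for power laws $P(D=j)\approx j^{-\gamma}$ with $1<\gamma<2$. This failure has attracted attention in physics; see Del Genio, Gross and Bassler (2011) and the recent preprint arXiv:2512.24976. Baek, Kim, Ha and Jeong (2012) argued that such a law must be cut off at order $n^{1/\gamma}$ to be realizable. Instead of imposing a cutoff, one can condition on the existence of a graph. We will see that this always preserves the prescribed degree distribution. It raises two questions:

1. How small is the probability of the event on which we condition?
2. What do the resulting graphs look like?

We answer the first question on the logarithmic scale for general distributions, and both questions explicitly for power laws. As far as we know, the only rate available before was the one in the proof of Arratia and Liggett, who use the fact that no degree can exceed $n-1$. For power laws this gives the wrong power of $n$ in the exponent.

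Let $m_1\ge\cdots\ge m_n\ge1$ be integers. By the theorem of Erdős and Gallai (1960), they are the degrees of a simple graph, or *graphical*, if and only if their sum is even and

$$
\delta_j:=j(j-1)+\sum_{i>j}\min(j,m_i)-\sum_{i\le j}m_i\ge0,\qquad 1\le j\le n. \tag{1.1}
$$

We need a version of (1.1) that makes sense for measures. For a measure $\omega$ on $(0,\infty)$, put

$$
N_\omega(x)=\omega(x,\infty),\qquad m_\omega(y)=\inf\{x\ge 0:N_\omega(x)\le y\},\qquad \Psi_\omega(y)=\int_0^y(N_\omega-m_\omega).
$$

Let $\omega$ be the counting measure of the sequence, and let $k=\max\{j:m_j\ge j\}$ be its *Durfee size*. Then $\delta_j=\Psi_\omega(j)-j$ for $j\le k$, while $\delta_j-\delta_{j-1}=2(j-1-m_j)\ge0$ for $j>k$. So (1.1) is equivalent to

$$
\Psi_\omega(j)\ge j,\qquad j=1,\dots,k. \tag{1.2}
$$

This form of the criterion is classical; see Sierksma and Hoogeveen (1991).

Call a measure $\omega$ of total mass $n$ on $\{1,\dots,n-1\}$ *admissible* if there is an integer $k\ge1$ such that $\omega(k,\infty)$ is an integer, $\omega(k,\infty)\le k\le\omega[k,\infty)$ and (1.2) holds. The individual masses $\omega(j)$ need not be integers. Write $H(\omega|\omega')=\int\log(d\omega/d\omega')\,d\omega$.

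Let $D,D_1,\dots,D_n$ be i.i.d. with law $\mu$ on the positive integers. Let $E_n$ be the event that $D_1,\dots,D_n$, arranged in decreasing order, satisfy (1.1), and let $G_n\subset E_n$ be the event that they are graphical. Define

$$
R_n=\inf\{H(\omega|n\mu):\omega\text{ admissible}\},\qquad \kappa_n=\log n+\max_{j<n,\ \mu(j)>0}\log\frac1{\mu(j)}.
$$

THEOREM 1. (a) *There is an absolute constant $C$ such that for every $n\ge2$ and every $\mu$ with $R_n<\infty$,*

$$
R_n-C\sqrt{R_n\log n}-C\log n\ \le\ -\log P(E_n)\ \le\ R_n+C\sqrt{R_n\kappa_n\log n}+C\kappa_n\log n .
$$

*If $R_n=\infty$, then $P(E_n)=0$.*

(b) *If $\mu$ is fixed and $0<P(D\text{ is even})<1$, then $\log P(G_n)=\log P(E_n)+O(\log n)=o(n)$.*

Part (a) allows $\mu$ to depend on $n$. For a fixed $\mu$ as in (b) whose nonzero atoms decay at most polynomially, the theorem gives

$$
-\log P(G_n)=R_n+O\big(\sqrt{R_n}\log n+\log^2n\big).
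$$

Part (b) also shows that the empirical distribution of the degrees converges to $\mu$ in probability given $G_n$, since a fixed deviation has unconditional probability exponentially small in $n$.

We turn to power laws. Fix $0<\alpha<1$, and put $a=1+\alpha$ and $f(x)=\alpha x^{-a}$. For a density $\rho\ge0$ on $(0,\infty)$, let

$$
I(\rho)=\int_0^\infty\Big(\rho\log\frac\rho f-\rho+f\Big)dx .
$$

If $I(\rho)<\infty$, then $N_\rho$ is finite, continuous, unbounded and integrable near $0$, and there is a unique $y_\rho$ with $N_\rho(y_\rho)=y_\rho$. Call such a $\rho$ *feasible* if $\Psi_\rho\ge0$ on $[0,y_\rho]$, and set

$$
c(\alpha)=\inf\{I(\rho):\rho\text{ feasible}\}. \tag{1.3}
$$

The solution of (1.3) involves three functions of $b>0$:

$$
h(b)=\int_1^\infty t^{-a}e^{-b(t-1)}dt,\qquad M(b)=\int_1^\infty(t-1)t^{-a}e^{-b(t-1)}dt,
$$

$$
L(b)=\int_0^1t^{-\alpha}e^{-b(1-t)}dt .
$$

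Since $h$ decreases from $1/\alpha$ to $0$, there is a unique $\beta_0=\beta_0(\alpha)$ with $h(\beta_0)=1$.

THEOREM 2. *Problem* (1.3) *has a unique minimizer $\rho_*$. Put $y_*=y_{\rho_*}$. There is exactly one $\alpha_c\in(0,1)$ at which $L(\beta_0)=M(\beta_0)$, and the following hold.*

(a) *If $\alpha\ge\alpha_c$, let $\beta$ be the smallest positive root of $L=M$. Then*

$$
y_*=\big(\alpha h(\beta)e^\beta\big)^{1/a},\qquad \rho_*(x)=f(x)e^{\beta(1-|x/y_*-1|)},\qquad c(\alpha)=\frac{a\beta y_*}{\alpha}.
$$

*The only zero of $\Psi_{\rho_*}$ in $(0,y_*]$ is $y_*$.*

(b) *If $\alpha<\alpha_c$, the zero set of $\Psi_{\rho_*}$ in $(0,y_*]$ is an interval $[u_1y_*,y_*]$ with $0<u_1<1$. The minimizer is constructed from the differential equation* (3.10), *and $c(\alpha)$ is given by* (3.2).

Numerically, $\alpha_c\approx0.46$ and $c(\frac12)\approx0.375$. These two values are not used in the proofs.

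THEOREM 3. *Suppose that $P(D>x)$ is regularly varying with index $-\alpha$ and that $0<P(D\text{ is even})<1$. Choose $s=s_n$ with $nP(D>s)\sim s$.*

(a) *We have $-\log P(G_n)\sim c(\alpha)s$.*

(b) *Given $G_n$, the following limits hold in probability, where $k$ is the Durfee size:*

$$
\frac{\#\{i:D_i>xs\}}{s}\to N_{\rho_*}(x)\quad(x>0),\qquad \frac ks\to y_*,\qquad \frac1{s^2}\sum_iD_i\to\int_0^\infty x\rho_*(x)\,dx .
$$

(c) *Fix $u\in(0,1]$. Let $A$ consist of $\lceil uk\rceil$ vertices of largest degree, and let $B$ consist of the vertices of degree less than $\lceil uk\rceil$. In a graph with degrees $D_1,\dots,D_n$, let $X$ be the number of nonadjacent pairs with one vertex in $A$ and the other outside $B$, plus the number of edges that meet $B$ and miss $A$. Given $G_n$, with probability tending to one, every such graph satisfies*

$$
\tfrac12\Psi_{\rho_*}(uy_*)-o(1)\le X/s^2\le\Psi_{\rho_*}(uy_*)+o(1).
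$$

If $P(D>x)\sim x^{-\alpha}$, then $s=n^{1/(1+\alpha)}$, which is the cutoff scale of Baek et al. with $\gamma=1+\alpha$. The bound from the largest degree gives only the smaller power $n^{1-\alpha}$.

Taking $u=1$ in part (c) shows that, after a vanishing fraction of the edges is changed, the graph is a clique on about $y_*s$ vertices together with an independent set. If $\alpha\ge\alpha_c$, then $X$ is of order $s^2$ for every other $u$. If $\alpha<\alpha_c$, then $X=o(s^2)$ for all $u\in[u_1,1]$. In that range, adjacency is essentially determined by the degrees, and neighborhoods are nested as in a threshold graph.

Rates of decay have also been studied for other random sequences, where the known estimates are polynomial. Pittel (1999) proved Wilf's conjecture that a uniform partition of an integer is rarely graphical, and Melczer, Michelen and Mukherjee (2021) gave a polynomial bound. Balister, Donderwinkel, Groenland, Johnston and Scott (2025) found the asymptotics for a uniform nonincreasing sequence. Our results are logarithmic and do not resolve probabilities of polynomial size.

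**2. Proof of Theorem 1.** For two measures of equal mass, write $\omega'\preceq\omega$ if $N_{\omega'}\le N_\omega$. Let $\omega$ be admissible with the integer $k$. Call its restriction to $(k,\infty)$ the *arm* and its restriction to $[1,k]$ the *leg*. Moving arm mass down within $(k,\infty)$ and moving leg mass up within $[1,k]$ can only decrease $m_\omega$ and increase $N_\omega$ on $(0,k)$. Hence

$$
\text{lowering the arm and raising the leg preserve admissibility.} \tag{2.1}
$$

We use this first to dispose of parity.

PROPOSITION. *If $\mu$ is fixed and charges both parities, there is an $\eta>0$ such that $P(G_n)\ge\eta n^{-1}(P(E_n)-e^{-\eta n})$ for large $n$. Moreover, $\log P(E_n)=o(n)$.*

PROOF. Choose atoms $i<j$ of $\mu$ of opposite parity. Except with exponentially small probability, the sample contains the value $i$ and at least $j$ copies of $j$, so that its Durfee size is at least $j$. Suppose that such a sample satisfies (1.1) and has odd sum. By (2.1), changing its first $i$ to $j$ makes it graphical. This map is at most $n$ to one and multiplies probabilities by $\mu(j)/\mu(i)$, which proves the first claim.

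If all entries are at most $K$ and $n\ge K(K+1)$, then (1.2) holds. So $P(E_n)\ge P(D\le K)^n$ for every fixed $K$ and large $n$. □

The Proposition gives part (b). For part (a) we need a one-sided, nonasymptotic form of Sanov's theorem. Its first half uses convex minorants, much as Groeneboom and Pyke (1983) did in their study of tests for a monotone density.

LEMMA 1. *Let $n\ge2$ and $1\le\ell\le n$. Let $\widehat\omega$ be the counting measure of $\ell$ independent samples from a law $\pi$ on a finite subset of $(0,\infty)$.*

(i) *If $T=\min\{H(\omega|\ell\pi):\omega\preceq\widehat\omega\}$ and $0\le\theta<1$, then*

$$
Ee^{\theta T}\le\exp\frac{3+2\log n}{1-\theta}.
$$

(ii) *Suppose that all atoms of $\pi$ have mass at least $e^{-\kappa}$, where $\kappa\ge\log n$. If $\omega$ has mass $\ell$ and $H=H(\omega|\ell\pi)<\infty$, then for an absolute constant $C$,*

$$
P(\widehat\omega\preceq\omega)\ge\exp\big(-H-C\sqrt{H\kappa\log n}-C\kappa\log n\big).
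$$

*Both statements remain true with the order reversed.*

PROOF. (i) Let $S_i=Y_1+\cdots+Y_i$ be sums of independent unit exponentials. The ordered sample can be realized as $q(S_i/S_{\ell+1})$, $i\le\ell$, where $q$ is the quantile function of $\pi$. Let $\Gamma$ be the greatest convex minorant of the points $(i,S_i)$, $0\le i\le\ell$, and let its faces have lengths $\ell_r$ and slopes $b_r$.

Let $\omega_0$ be the image of Lebesgue measure on $(0,\ell)$ under $\Gamma/S_{\ell+1}$. Since $\Gamma(v)\le S_{\lceil v\rceil}$, the image $\omega$ of $\omega_0$ under $q$ satisfies $\omega\preceq\widehat\omega$. Taking images does not increase relative entropy, and $\omega_0$ has density $S_{\ell+1}/b_r$ on the interval corresponding to face $r$. Using $\ell\log(S_{\ell+1}/\ell)\le S_{\ell+1}-\ell$, we get

$$
T\le\sum_r\ell_r\log\frac{S_{\ell+1}}{\ell b_r}\le\sum_r\ell_r(b_r-1-\log b_r)+Y_{\ell+1}.
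$$

The multiset of pairs $(\ell_r,\ell_rb_r)$ has the following law: the $\ell_r$ are the cycle lengths of a uniform permutation of $\ell$ objects, and given these, the $\ell_rb_r$ are independent and distributed as $S_{\ell_r}$. This result goes back to Spitzer (1956); see Goldie (1989) or Abramson and Pitman (2011).

By Chernoff's bound, each term of the last sum exceeds $x$ with conditional probability at most $2e^{-x}$. Its exponential moment of order $\theta$ is therefore at most $v=1+2\theta/(1-\theta)$. Finally,

$$
Ev^{\#\text{cycles}}=\prod_{j\le\ell}\Big(1+\frac{v-1}j\Big)\le e^{(v-1)(1+\log n)},\qquad Ee^{\theta Y_{\ell+1}}\le e^{1/(1-\theta)}.
$$

(ii) Put $\nu=\omega/\ell$. Force the first sample to be the smallest point of the support of $\nu$, at a cost of at most $e^{-\kappa}$. Draw the others from $\nu$, as quantiles of independent uniforms with order statistics $U_{(i)}$. The event that $U_{(i)}\le i/\ell$ for all $i\le\ell-1$ implies $\widehat\omega\preceq\omega$. It has probability $1/\ell$, because there are $\ell^{\ell-2}$ parking functions of length $\ell-1$ [Konheim and Weiss (1966)].

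The log likelihood ratio of $\nu$ to $\pi$ for these samples is a sum of independent terms that are at most $\kappa$, and its mean is at most $H$. The inequality

$$
x\log^2x\le(2+\log^+x)(x\log x-x+1)
$$

shows that the second moments of the terms sum to at most $(2+\kappa)H$. By the one-sided Bernstein inequality [Boucheron, Lugosi and Massart (2013), Section 2.8], the ratio exceeds

$$
H+\sqrt{2(2+\kappa)H\log2n}+\kappa\log2n
$$

with probability at most $1/(2n)$. Removing this event and changing measure back to $\pi$ gives (ii). Reflection gives the reversed statements. □

PROOF OF PART (a). For integers $0\le\ell\le k<n$, let $\pi^+$ and $\pi^-$ be $\mu$ conditioned on $(k,n-1]$ and on $[1,k]$, and put

$$
B=\ell\log\frac{\ell}{n\mu(k,n-1]}+(n-\ell)\log\frac{n-\ell}{n\mu[1,k]}\ge0 .
$$

The probability that $\ell$ samples fall in the first interval and all the others in the second lies between $e^{-B}/(n+1)$ and $e^{-B}$. Given this event, the arm and the leg are independent samples from $\pi^+$ and $\pi^-$. Also, a measure with arm $\omega^+$ of mass $\ell$ and leg $\omega^-$ satisfies

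$$
H(\omega|n\mu)=B+H(\omega^+|\ell\pi^+)+H(\omega^-|(n-\ell)\pi^-). \tag{2.2}
$$

Terms that correspond to an empty sample are omitted.

Given an admissible $\omega$, apply Lemma 1(ii) to its arm, and the reversed version to its leg. By (2.1) and (2.2), this proves the upper bound on $-\log P(E_n)$.

Conversely, suppose that $E_n$ occurs with Durfee size $k$ and an arm of mass $\ell$. Let $T^+$ be the variable of Lemma 1(i) for the arm, and let $T^-$ be the reversed variable for the leg. By (2.1) and (2.2), $B+T^++T^-\ge R_n$. In particular, $R_n<\infty$ if $P(E_n)>0$. Markov's inequality and a sum over $k$ and $\ell$ give

$$
P(E_n)\le n^2\exp\Big(-\theta R_n+\frac{6+4\log n}{1-\theta}\Big).
$$

If $R_n>\log n$, take $1-\theta=\sqrt{(\log n)/R_n}$. Otherwise the required bound is trivial. □

**3. Proof of Theorem 2.** We first give a sufficient condition for optimality and then construct a density that satisfies it. Problem (1.3) is not convex in $\rho$. For a fixed Durfee size, however, it is convex in the tail function of the leg and the logarithm of the quantile function of the arm. The second of these is a one-dimensional form of the displacement convexity of McCann (1997). The dependence on the Durfee size is then handled by scaling.

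Given $\rho$, put $y=y_\rho$, $r(t)=\rho(yt)$ and $z=y^{-a}$. Then $N_r(1)=1$, $\Psi_\rho(yu)=y^2\Psi_r(u)$ and $I(\rho)=yJ(r,z)$, where

$$
J(r,z)=\int_0^\infty\Big(r\log\frac r{zf}-r+zf\Big)dt .
$$

For a density $r_*$, we abbreviate $N_{r_*},m_{r_*},\Psi_{r_*}$ to $N_*,m_*,\Psi_*$.

LEMMA 2. *Let $0<u_1\le1$, and let $\lambda$ be a finite measure on $[u_1,1]$ such that $\Lambda(u)=\lambda((u,1])$ is positive for $u<1$. Let $r_*=z_*fe^G$ be a density with $N_*(1)=1$, where $G$ is absolutely continuous, $G(0)=0$ and, almost everywhere,*

$$
G'(t)=\Lambda(t)\quad(t<1),\qquad G'(t)=-\Lambda(N_*(t))\quad(t>1). \tag{3.1}
$$

*Suppose that $\Psi_*\ge0$ on $[0,1]$ and $\Psi_*=0$ on $[u_1,1]$. Put $y_*=z_*^{-1/a}$. Then $\rho_*(x)=r_*(x/y_*)$ is the unique minimizer in* (1.3), *and*

$$
c(\alpha)=\frac{ay_*}{\alpha}\int uN_*(u)\,\lambda(du). \tag{3.2}
$$

PROOF. Near $0$ the function $G$ is linear, and $r_*$ decays exponentially at infinity. This justifies the integrations by parts below. Put $Q=\int_0^\infty(z_*f-r_*)$. Integrating by parts and substituting $t=m_*(u)$ for $t>1$, we find

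$$
\int_0^\infty Gr_*=\int_0^1\Lambda\,(N_*+um_*')\,du,\qquad -\alpha Q=\int_0^\infty tG'r_*=-\int_0^1\Lambda\,(uN_*'+m_*)\,du .
$$

The sum of these two quantities is $\int(2\Psi_*-u\Psi_*')\,d\lambda$. It is zero, since $\Psi_*$ and $\Psi_*'$ vanish on $[u_1,1]$. Hence

$$
\alpha Q=\int_0^\infty Gr_*=\int uN_*\,d\lambda>0,\qquad J(r_*,z_*)=\int_0^\infty Gr_*+Q=aQ. \tag{3.3}
$$

Now let $(r,z)$ come from any feasible $\rho$, and write $N=N_r$ and $m=m_r$. Feasibility implies $\int_0^1m<\infty$. By Young's inequality, the contribution of $(0,1)$ to $J(r,z)$ is at least

$$
\int_0^1\big(Gr-zf(e^G-1)\big)=\int_0^1\Lambda\,(N-1)-z\int_0^1f(e^G-1), \tag{3.4}
$$

with equality only if $r=zfe^G$ there.

The contribution of $(1,\infty)$ is $\mathcal A(r)-\log z-1+z$, where

$$
\mathcal A(r)=\int_1^\infty r\log\frac rf=\int_0^1\big[\log\big(m\,r(m)\big)+\alpha\log m-\log\alpha\big]du .
$$

Put $g=m_*r_*(m_*)$. Then $g(0+)=0$, and $g'=\alpha+\Lambda m_*$ by (3.1). We apply $\log x\ge\log g+1-g/x$ with $x=m\,r(m)$, together with

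$$
\int_0^1\frac{g}{m\,r(m)}\,du\le\int_1^\infty g(N(t))\frac{dt}t=\int_0^1g'\log m\,du .
$$

Both inequalities are equalities when $r=r_*$. Therefore

$$
\mathcal A(r)-\mathcal A(r_*)\ge-\int_0^1\Lambda m_*\log\frac m{m_*}\ge-\int_0^1\Lambda\,(m-m_*), \tag{3.5}
$$

and the last step is an equality only if $m=m_*$.

Combine (3.3), (3.4) and (3.5) with $\log(z/z_*)\le z/z_*-1$ to get

$$
J(r,z)\ge aQ+\int(\Psi_r-\Psi_*)\,d\lambda+\Big(\frac z{z_*}-1\Big)Q\ge\Big(\alpha+\frac z{z_*}\Big)Q .
$$

With $v=y/y_*$, it follows that

$$
I(\rho)\ge y_*Q(\alpha v+v^{-\alpha})\ge ay_*Q=I(\rho_*).
$$

Equality forces $v=1$, and then $r=r_*$ by (3.4) and (3.5). □

The main difficulty is to check that $\Psi_*\ge0$. Define

$$
W(\beta,u,N,r)=\beta(1+r)-\frac au+\frac{ar}N,\qquad \Theta(\beta,u,N)=\frac a{(a-\beta u)^2}+\frac a{(a+\beta N)^2}-1 .
$$

Suppose that $N$ and $r$ are positive functions of $u$, and that at some point $W=0$, $N'=-r$ and $r'=r(\beta-a/u)$. At that point $a/u-\beta=r(\beta+a/N)>0$. The derivative of $W$ with $\beta$ held fixed is then

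$$
r'\Big(\beta+\frac aN\Big)+\frac a{u^2}+\frac{ar^2}{N^2}=\Big(\frac au-\beta\Big)^2\,\Theta(\beta,u,N). \tag{3.6}
$$

LEMMA 3. *Let $0<u_1\le N_1$ and $\beta,r_1,r_2>0$, with $r_1r_2\le1$. Suppose that $N_*(u_1)=N_1$, $N_*(N_1)=u_1$ and*

$$
r_*(t)=\begin{cases}r_1(t/u_1)^{-a}e^{\beta(t-u_1)},&t\le u_1,\\ r_2(t/N_1)^{-a}e^{-\beta(t-N_1)},&t\ge N_1.\end{cases} \tag{3.7}
$$

*Then*

$$
\Psi_*(u_1)=r_1u_1^2L(\beta u_1)-r_2N_1^2M(\beta N_1).
$$

*If this is zero, then $\Psi_*>0$ on $(0,u_1)$. If in addition $r_1r_2=1$, then $W(\beta,u_1,N_1,r_1)\ge0$.*

PROOF. The formula follows from $\Psi_*(u_1)=\int_0^{u_1}tr_*-\int_{N_1}^\infty(t-N_1)r_*$.

Let $\varphi=N_*\circ N_*$. This is an increasing analytic map of $(0,u_1]$ onto itself, and $\Psi_*'(u)$ has the sign of $u-\varphi(u)$. We have $\varphi'(u)=r_*(u)r_*(N_*(u))$, so that $\varphi'(0+)=0$ and $\varphi'(u_1)=r_1r_2\le1$. Also,

$$
w(u):=(\log\varphi')'(u)=W(\beta,u,N_*(u),r_*(u)),
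$$

which is positive near $0$.

At a zero of $w$, (3.6) shows that $w'$ has the sign of $\Theta(\beta,u,N_*(u))$. This function is strictly increasing on $\{u<a/\beta\}$, a set that contains all the zeros. So a change of sign of $w$ from negative to positive cannot be followed by a change back. Thus $\varphi'$ increases, then decreases, then increases, where the later stages may be absent.

Since $\varphi(u_1)=u_1$, it follows that $\{\varphi'>1\}$ is a nonempty interval $(v,v')$. The function $u-\varphi(u)$ vanishes at $0$ and $u_1$, decreases on $(v,v')$ and increases elsewhere. If $v'=u_1$, it is positive throughout, contrary to $\Psi_*(u_1)=0$. So $v'<u_1$, and $\Psi_*$ first increases strictly and then decreases strictly to zero.

Finally, $\varphi'\le1$ on $(v',u_1)$. Hence $\varphi'(u_1)=1$ implies $w(u_1)\ge0$. □

The next three lemmas are inequalities for $h$, $L$ and $M$. We use $h'=-M$ and the identities

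$$
b(M+h)=1-\alpha h,\qquad bh+a\int_1^\infty t^{-a-1}e^{-b(t-1)}dt=1, \tag{3.8}
$$

which follow by integration by parts. We also use the bound

$$
L(b)\ge\frac1{1-\alpha}\Big(1-\frac b{2-\alpha}\Big), \tag{3.9}
$$

which follows from $e^{-x}\ge1-x$.

LEMMA 4. *If $\alpha\le\frac34$ and $h(b)\le1$, then $M(b)\le h(b)^2(1+ah(b)^2)$.*

PROOF. Regard $b$ as a function of $x=1/h(b)$. By (3.8),

$$
\frac{dx}{db}=\frac M{h^2}=\frac{x(x-\alpha)}b-x .
$$

So the claim is that, for $x\ge1$,

$$
b\ge b_1(x):=\frac{x^3(x-\alpha)}{x^3+x^2+a}.
$$

Differentiation gives

$$
b_1'(x)-\frac{x^2}{x^2+a}=\frac{ax^2\,[\,4x^3-(4\alpha+2)x^2+4ax-(3\alpha+1)a\,]}{(x^2+a)(x^3+x^2+a)^2}.
$$

The bracket is increasing for $x\ge1$ and equals $5-4\alpha-3\alpha^2>0$ at $x=1$. Wherever $b<b_1$, we therefore have $db/dx<x^2/(x^2+a)<b_1'$. So if $b_1-b$ is positive at some $x\ge1$, it increases from then on. This is impossible, since both $x-b_1$ and, by (3.8), $x-b$ tend to $a$ as $x\to\infty$. □

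LEMMA 5. *There is an $\alpha_c\in(0,\frac34)$ such that $L(\beta_0)-M(\beta_0)$ has the sign of $\alpha-\alpha_c$.*

PROOF. In this proof, $L$ and $M$ are evaluated at $\beta=\beta_0(\alpha)$. Put $\varepsilon=1-\alpha$ and $K=1+M$. Let $Y$ have the probability density $t^{-a}e^{-\beta(t-1)}$ on $(1,\infty)$. By (3.8),

$$
EY=K=\frac\varepsilon\beta,\qquad E\Big(1-\frac1Y\Big)=\frac{\alpha M+1}{aK}.
$$

These definitions also make sense at $\alpha=0$.

*Small $\alpha$.* The logarithm of the ratio of the densities of $Y$ at $\alpha$ and at $0$ is convex and vanishes at $t=1$. So $Y$ is stochastically larger at $\alpha$ than at $0$. For $\alpha=0$, the power series of the exponential integral gives $h(0.436)=0.998\ldots<1$. Hence $M>1/0.436-1>1.29$ for every $\alpha$. Since $L\le1/\varepsilon$, we have $L<M$ for $\alpha\le\frac15$.

*Large $\alpha$.* Suppose that $\varepsilon\le\frac14$ and $L\le M$. By (3.9), $K\ge1/\varepsilon+1-1/K$, and so $K>1/\varepsilon+\frac34$. If $Z$ is exponential with mean $1/\beta$, then

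$$
1+\varepsilon K=E(1+Z)^\varepsilon\le(1+K/\varepsilon)^\varepsilon .
$$

The difference of the two outer expressions is convex in $K$ and vanishes at $0$. So the inequality also holds with $1/\varepsilon+\frac34$ in place of $K$. This gives

$$
2+\tfrac34\varepsilon\le(1/\varepsilon+\tfrac12)^{2\varepsilon}.
$$

The right side is increasing on $(0,\frac14]$. It is less than $2$ at $\varepsilon=\frac15$ and less than $2.15$ at $\varepsilon=\frac14$, which is a contradiction. Thus $L>M$ for $\alpha\ge\frac34$.

*Crossings.* It remains to show that $d(L-M)/d\alpha>0$ whenever $L=M$. Put $\theta=E(\log Y)/M$. Differentiating $h(\beta_0)=1$ gives $d\beta/d\alpha=-\theta<0$, and then

$$
\frac{dM}{d\alpha}=\frac K\varepsilon(K\theta-1).
$$

From $\log t\le(t-1)/\sqrt t$ and the Cauchy–Schwarz inequality,

$$
\theta^2\le\frac{\alpha M+1}{aKM}.
$$

On $(0,1)$, the probability density proportional to $t^{-\alpha}e^{\beta t}$ is stochastically smaller than the one proportional to $t^{\beta-\alpha}$. Therefore

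$$
\frac{dL}{d\alpha}\ge\int_0^1t^{-\alpha}e^{-\beta(1-t)}\log\frac1t\,dt\ge\frac L{\varepsilon+\beta}=\frac{LK}{\varepsilon(M+2)}.
$$

When $L=M$, it is thus enough to have $\theta<2/(M+2)$. By the bound on $\theta^2$, this follows from $\alpha M^3<3M^2-4$.

Now $e^{-\beta(1-t)}\ge t^\beta$ gives $M=L\ge1/(\varepsilon+\beta)$, that is, $\alpha\le(M^2+M-1)/(M(M+2))$. So it suffices that

$$
M^4-2M^3-7M^2+4M+8<0 .
$$

At a crossing, $\alpha<\frac34$, so $1.29<M\le2.75$ by Lemma 4. The polynomial is negative at both endpoints of this interval. Its derivative is convex there and negative at the left endpoint, so the polynomial is negative throughout. □

LEMMA 6. *Let $\alpha\le\frac34$, $0<p<1$, $0<\sigma\le1$ and $h(\zeta)=p$. If $p^2L(\zeta p\sigma)\le M(\zeta)$, then*

$$
S:=\frac{(1+\sigma)^2(1+p^2)}{(1+p\sigma)^2}>a .
$$

PROOF. Since $S>1+p^2$, we may assume that $v:=p^2<\alpha$. By (3.8), $\zeta p<1$. So (3.9) and Lemma 4 give

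$$
\sigma\ge\zeta p\sigma\ge(2-\alpha)\big(\alpha-(1-\alpha^2)v\big).
$$

Next,

$$
S-(1+p^2)=\sigma(1-p)\,\frac{(1+p^2)(2+\sigma+p\sigma)}{(1+p\sigma)^2}\ge\sigma(1-v).
$$

Indeed, $(1+p^2)(2+\sigma+p\sigma)-(1+p)(1+p\sigma)^2$ is concave in $\sigma$ and nonnegative at $\sigma=0$ and $\sigma=1$. Combining the two bounds,

$$
S-a\ge(1-\alpha)\big[(\alpha-v)(1-2v)+\alpha^2v+\alpha(1-\alpha)v^2\big].
$$

This is positive if $v\le\frac12$. If $v>\frac12$, it is positive because $\alpha-v<\alpha^2$ and $2v-1<v$. □

We can now construct the minimizer.

PROOF OF PART (a). As $b\downarrow0$, $M(b)\to\infty$ while $L(b)$ stays bounded. By Lemma 5, the smallest positive root $\beta$ of $L=M$ therefore exists and satisfies $\beta\le\beta_0$. In particular, $h(\beta)\ge1$.

Define $r_*$ by (3.7), with $u_1=N_1=1$ and $r_1=r_2=1/h(\beta)$. By Lemma 3, $\Psi_*(1)=0$ and $\Psi_*>0$ on $(0,1)$. Lemma 2 applies, with $\lambda$ the point mass $\beta$ at $1$, $G(t)=\beta(1-|t-1|)$ and $z_*=1/(\alpha h(\beta)e^\beta)$. □

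PROOF OF PART (b). For $u\le1$, solve

$$
N'=-r,\qquad r'=r\Big(\Lambda_0-\frac au\Big),\qquad \Lambda_0=\frac{a(1/u-r/N)}{1+r},\qquad N(1)=r(1)=1. \tag{3.10}
$$

Thus $\Lambda_0$ is determined by $W(\Lambda_0,u,N,r)=0$. Put $p=ru/N$ and $\sigma=1/r$. Then

$$
\Lambda_0=\frac{a(1-p)}{u(1+r)},\qquad \frac{ur'}r=-a\,\frac{1+p\sigma}{1+\sigma},\qquad \frac{up'}p=1+p+\frac{ur'}r. \tag{3.11}
$$

Wherever $p=1$, we have $up'=1-\alpha>0$. It follows that the solution exists on $(0,1]$, and that $p<1$, $\sigma<1$ and $\Lambda_0>0$ for $u<1$. Substitution gives $\Theta(\Lambda_0,u,N)=S/a-1$, with $S$ as in Lemma 6. Differentiating $W=0$ and using (3.6), we obtain

$$
(1+r)\Lambda_0'=-(a/u-\Lambda_0)^2\,(S/a-1). \tag{3.12}
$$

Define $\zeta=\zeta(u)$ by $h(\zeta)=p$, and put

$$
\mathcal E(u)=p^2L(\zeta p\sigma)-M(\zeta).
$$

By Lemma 5, $\mathcal E(1)<0$. By Lemma 6 and (3.12), $\Lambda_0'<0$ at every $u<1$ with $\mathcal E(u)\le0$.

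We claim that $\mathcal E$ has a zero in $(0,1)$. If not, then $\Lambda_0$ is bounded away from zero near $0$, so $ur$ is bounded there by (3.11). But (3.11) also gives $ur'/r\le-a/(1+\sigma)$. This implies first that $\sigma\to0$ and then that $ur\to\infty$ as $u\to0$, a contradiction.

Let $u_1$ be the largest zero of $\mathcal E$, and put

$$
N_1=N(u_1),\qquad r_1=r(u_1),\qquad r_2=1/r_1,\qquad \beta=\zeta(u_1)/N_1 .
$$

Define $r_*$ by (3.7) outside $[u_1,N_1]$, and by

$$
r_*(u)=r(u),\qquad r_*(N(u))=1/r(u),\qquad u_1\le u\le1 .
$$

Then $r_*$ is continuous, and $N_*(N_1)=r_2N_1h(\beta N_1)=u_1$. It follows that $N_*(N(u))=u$ and $N_*=N=m_*$ on $[u_1,1]$.

Lemma 3 gives $\Psi_*(u_1)=r_2N_1^2\,\mathcal E(u_1)=0$. Hence $\Psi_*=0$ on $[u_1,1]$. The same lemma shows that $\Psi_*>0$ on $(0,u_1)$ and that $\beta\ge\Lambda_0(u_1)$.

Set $\Lambda=\beta$ on $(0,u_1)$ and $\Lambda=\Lambda_0$ on $[u_1,1]$. This function is nonincreasing, positive on $(0,1)$ and zero at $1$, so it comes from a measure $\lambda$ on $[u_1,1]$. Write $r_*=z_*fe^G$ with $G(0)=0$. Condition (3.1) is immediate except on $(1,N_1)$. There, at $t=N(u)$, the equation $W=0$ gives

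$$
(\log r_*)'(t)=\frac{\Lambda_0-a/u}{r}=-\Lambda_0(u)-\frac at,
$$

as required. Lemma 2 completes the proof. □

**4. Proof of Theorem 3.** Write $c=c(\alpha)$. Let $\rho_n$ be the measure with mass $1/s$ at each point $D_i/s$, with associated functions $N_n$, $m_n$ and $\Psi_n$. We regard it as a Radon measure on $(0,\infty]$, with the vague topology. For any such measure, put $y_\rho=\sup\{y:N_\rho(y)>y\}$. This is a continuous function of $\rho$, and $y_{\rho_n}=k/s$. Extend $I$ by $+\infty$ to measures that have no density. Note that $s\to\infty$, $s=o(n)$ and $s$ is at least a positive power of $n$.

*Upper bound.* For a continuous $\psi$ with compact support in $(0,\infty]$, regular variation gives

$$
\frac1s\log E\exp\Big(s\int\psi\,d\rho_n\Big)\to\int(e^\psi-1)f .
$$

The Legendre transform of the limit is $I$, which has compact level sets. Chernoff's bound for the binomial variables $sN_n(x)$ gives exponential tightness. Therefore, for every closed set $\mathcal C$,

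$$
\limsup\frac1s\log P(\rho_n\in\mathcal C)\le-\inf_{\mathcal C}I ; \tag{4.1}
$$

see Dembo and Zeitouni (1998), Theorem 4.5.3 and Lemma 1.2.18.

The vague topology does not control small degrees, so we treat them separately. By Karamata's theorem,

$$
nE\min(D,\varepsilon s)\sim\frac{s^2\varepsilon^{1-\alpha}}{1-\alpha}.
$$

Put $\delta(\varepsilon)=\varepsilon^{(1-\alpha)/2}$. Applying the exponential Markov inequality to $\sum_i\min(D_i,\varepsilon s)/(\varepsilon s)$ gives

$$
\limsup\frac1s\log P\Big(\int_0^\varepsilon N_n>\delta(\varepsilon)\Big)\le-\varepsilon^{-(1+\alpha)/2}+\frac{2\varepsilon^{-\alpha}}{1-\alpha}. \tag{4.2}
$$

The right side is less than $-c-1$ for all $\varepsilon\le\varepsilon_0$, say.

Let $\mathcal F_\varepsilon$ be the set of $\rho$ such that

$$
\int_0^ym_\rho\le\delta(\varepsilon)+\int_\varepsilon^yN_\rho\qquad\text{whenever }\varepsilon<y<y_\rho .
$$

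It is closed, by Fatou's lemma. By (1.2), $G_n$ implies $\rho_n\in\mathcal F_\varepsilon$ outside the event in (4.2). Take $\varepsilon_j=\varepsilon_0/j$. Every element of $\bigcap_j\mathcal F_{\varepsilon_j}$ with finite $I$ is feasible.

Apply (4.1) to $\mathcal C\cap\mathcal F_{\varepsilon_1}\cap\dots\cap\mathcal F_{\varepsilon_j}$ and let $j\to\infty$, using the compactness of the level sets. With the uniqueness in Theorem 2, this gives

$$
\limsup\frac1s\log P(G_n,\ \rho_n\in\mathcal C)\le-c,\quad\text{with strict inequality if }\rho_*\notin\mathcal C. \tag{4.3}
$$

*Lower bound.* For large $T$, form $\rho^T$ from $\rho_*$ by removing the mass above $T$ and spreading it uniformly over $(y_*,y_*+1)$. Then $I(\rho^T)\to c$ as $T\to\infty$. This operation does not change $N$ on $(0,y_*]$. It does not increase $m$ on $(0,y_*)$, and it decreases $m$ strictly near $0$. So $\Psi_{\rho^T}>0$ on $(0,y_*]$.

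Choose $y_0<y_*$ with $N_{\rho^T}(y_0)>T+2$. Choose $\eta>0$ such that $\Psi_{\rho^T}\ge3\eta$ on $[y_0,y_*+\eta]$, and then $\varepsilon<y_0$ such that $\int_0^\varepsilon N_{\rho^T}<\eta$.

Partition $(\varepsilon,T]$ into finitely many short intervals. Consider the event that no $D_i/s$ exceeds $T$ and that each interval $\Delta$ contains exactly $\lfloor s\rho^T(\Delta)\rfloor$ of them. By Stirling's formula and Jensen's inequality, its probability is at least $\exp(-s(I(\rho^T)+o(1)))$.

If the partition is fine enough and $n$ is large, then on this event

- $k/s<y_*+\eta$;
- $N_n-m_n\ge1$ on $(0,y_0]$;
- $\Psi_n\ge\eta$ on $[y_0,y_*+\eta]$.

Hence (1.2) holds. Letting $T\to\infty$ gives $\liminf s^{-1}\log P(E_n)\ge-c$. By Theorem 1(b), the same is true for $G_n$. Together with (4.3), this proves part (a).

*The conditioned sequence.* By part (a) and (4.3), $\rho_n\to\rho_*$ in probability given $G_n$. This gives the first two limits in part (b). By part (a) and (4.2), we also have $N_n\to N_{\rho_*}$ in $L^1(0,y)$ for every finite $y$, in conditional probability. On $G_n$,

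$$
\int_0^{k/s}m_n\le\int_0^{k/s}N_n\ \longrightarrow\ \int_0^{y_*}N_{\rho_*}=\int_0^{y_*}m_{\rho_*},
$$

where the last equality holds because $\Psi_{\rho_*}(y_*)=0$. Since $m_n\to m_{\rho_*}$ pointwise, Fatou's and Scheffé's lemmas give $m_n\to m_{\rho_*}$ in $L^1(0,y_*)$. The third limit now follows from

$$
\frac1{s^2}\sum_iD_i=\int_0^{k/s}(N_n+m_n)-\Big(\frac ks\Big)^2
$$

and the corresponding identity for $\rho_*$.

For part (c), let $j=\lceil uk\rceil$. By what we have just proved, $\delta_j/s^2\to\Psi_{\rho_*}(uy_*)$ in conditional probability. In any graph with the given degrees, let $e_i$ be the number of neighbors of $i$ in $A$. The definition (1.1) can be rewritten as

$$
\delta_j=\sum_{i\in A}(j-1-e_i)+\sum_{i\notin A\cup B}(j-e_i)+\sum_{i\in B}(D_i-e_i).
$$

The right side counts each pair or edge that contributes to $X$ once or twice, and counts nothing else. Thus $X\le\delta_j\le2X$, which proves part (c). □
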